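\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Co}{Coker}
\DeclareMathOperator{\Pf}{pf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{Id}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ad}{^{\mathrm{ad}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A short classification of the rank two Cohen--Macaulay modules over smooth cubic surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without computer algebra, of the classification by explicit matrix factorizations of the graded rank two maximal Cohen--Macaulay modules over $x_1^3+x_2^3+x_3^3+x_4^3$. The proof applies to every smooth cubic surface.
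\end{abstract}

\section*{Introduction}

Let $S=K[x_1,\dots,x_4]$, where $K$ is algebraically closed of characteristic zero. Let $f\in S$ define a smooth cubic surface $X$, and put $R=S/(f)$. By Eisenbud \cite{Ei}, a graded maximal Cohen--Macaulay (MCM) $R$--module is the cokernel of a square matrix $\varphi$ for which $\psi=f\varphi^{-1}$ has entries in $S$. The pair $(\varphi,\psi)$ is called a matrix factorization.

For Fermat cubics such matrices were computed by Laza, Pfister and Popescu \cite{LPP} in three variables, and by Ene and Popescu \cite{EP} in four variables and rank one. Baciu, Ene, Pfister and Popescu \cite{BEPP} treated rank two, using Bourbaki sequences, a case analysis of ideals and \textsc{Singular}. Faenzi \cite{Fa} then classified the corresponding bundles on any smooth cubic surface into twelve types and studied their moduli. He works through the possible resolutions and Chern classes, with the help of tables of linear systems and extension groups.

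We prove the classification directly, together with the matrices and the isomorphisms between their cokernels. In the table, $H$, $L$, $C$, $T$ denote a plane section, a line, a conic and a twisted cubic on $X$, and $W$ is a point or a line of $X$. Each matrix is written out in the section indicated.

\begin{main}
Up to shifts, the indecomposable graded MCM $R$--modules of rank two are the cokernels of the following matrices and of the transposes $\mu^t,\rho^t,\tau^t$.
\begin{center}\upshape\small
\begin{tabular}{c|c|c|p{7.4cm}|c}
matrix & size & $c_1$ & isomorphism classes & \S\\ \hline
$\alpha_T\ad$ & 3 & $T$ & the $72$ classes $T$ & 3\\
$\kappa(l,q)$ & 4 & $0$ & all $W$ & 3\\
$\kappa(q,l)$ & 4 & $H$ & all $W$ & 3\\
$\mu$ & 4 & $C$ & one for each smooth conic, two for each singular conic & 4\\
$\rho$ & 5 & $L$ & pairs $(L,W)$ with $L\cap W=\emptyset$ & 5\\
$\tau$ & 5 & $H-L-L'$ & the $216$ unordered pairs of skew lines & 5\\
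$\nu$ & 6 & $2H+\gamma$, $\gamma^2=-4$ & $270$ one--parameter families & 6\\
$\eta$ & 6 & $2H+\gamma$, $\gamma^2=-2$ & $72$ three--parameter families & 6\\
$\omega$ & 6 & $2H$ & one five--parameter family ($36$ decomposable cokernels are omitted) & 7
\end{tabular}
\end{center}
\end{main}

The $3$--generated modules and the orientable $4$--generated ones are those of \cite{BEPP}. Some other assertions of that preprint need correction. The non--orientable modules with four or five generators are not finite in number, and non--orientable indecomposable modules with six generators do exist. This is already visible in Faenzi's table, which agrees with ours, and Remark \ref{fermat} gives explicit examples. The normal form of \cite[\S6]{BEPP} is recovered in Proposition \ref{plane}, where one missing case is added.

The main step is Proposition \ref{unstable}: a destabilizing line subbundle has no intermediate cohomology. After this step, one inequality gives all Chern classes, and each module is recognized from its sections of lowest degree. No list of resolutions is needed in advance. The matrices $\rho,\nu,\eta$ arise from $\kappa$ and $\mu$ by a single operation, the splitting of a row or a column.

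Several ingredients are borrowed. The twelve types, the dimensions of their families and their study through zero loci of sections are due to Faenzi. The matrices $\kappa$ occur in \cite{BEPP}, and $\mu$ is a tensor product of matrix factorizations \cite{Yo}. Splitting a row is the matrix form of Maruyama's elementary transformation. Restriction to lines and the Euler characteristic of the endomorphism bundle are used for Ulrich bundles by Casanellas and Hartshorne \cite{CH}. The passage from five points to a Pfaffian is Beauville's \cite[\S7]{Be}. It was made explicit by Tanturri \cite{Ta}, and we use the familiar pentagon form of the Buchsbaum--Eisenbud matrix.

\section{Preliminaries}

Graded MCM modules correspond to ACM bundles on $X$, that is, to vector bundles $E$ with $H^1(E(t))=0$ for all $t$. We write $\Co\varphi$ both for the module and for the bundle. It is \emph{orientable} if $c_1\in\mathbb ZH$. Stability means slope stability with respect to $H$.

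We recall from \cite{Ei} that $\Co\varphi$ has rank $\frac13\deg\det\varphi$ and that $\varphi^t$ presents a shift of its dual. If no entry of $\varphi$ is a unit, the module determines $\varphi$ up to equivalence, hence also its size and its ideal of entries. If the same holds for $\psi$, then $\Co\varphi$ and $\Co\psi$ determine each other, and one is indecomposable if and only if the other is.

We use the following classical facts on $X$ (see \cite[Chapters 8, 9]{Do}). The canonical class is $-H$. A divisor $D$ of degree $d=D\cdot H$ satisfies $D^2\equiv d \pmod 2$ and $3D^2\le d^2$, with equality only for multiples of $H$. Riemann--Roch reads
\[
\chi(E)=\operatorname{rank}E+\tfrac12(c_1^2+c_1\cdot H)-c_2 .
\]
The classes of degree $d=1,2,3$ and square $d-2$ are those of the $27$ lines, the $27$ pencils of conics and the $72$ nets of twisted cubics. Each pencil has five singular members, all reduced. Exactly ten lines are skew to two given skew lines. There are $72$ classes of degree $0$ and square $-2$, and $270$ of degree $0$ and square $-4$. They are the differences of two skew lines, respectively of two incident lines.

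Up to twist, the ACM line bundles are $\cO$ and $\cO(A)$, where $A$ is a line, a conic or a twisted cubic (\cite{EP}, \cite[\S3]{Fa}). The bundle $\cO(T)$ is presented by a linear $3\times3$ matrix $\alpha_T$, whose adjugate we denote by $\alpha_T\ad$. This also describes the decomposable modules of rank two.

Call an ACM bundle $E$ \emph{standard} if $H^0(E(-1))=H^0(E^\vee)=0$. By Serre duality this says that $E(-1)$, or equivalently $E^\vee$, has no cohomology. It holds for $\Co\varphi$ if the generators have degrees in $\{0,1\}$ and the relations have degrees in $\{1,2\}$. Let $E$ be standard of rank two, with $c_1=D$ of degree $d$. Then $h^0(E(t))=\chi(E(t))$ for $t\ge-1$, and $\chi(E(t))-\chi(E(t-1))=d+6t$. Hence
\begin{equation}\label{num}
\sum_n h^0(E(n))\,t^n=\frac{d+(6-d)t}{(1-t)^3},\qquad c_2(E)=2+\frac{D^2-d}{2}.
\end{equation}

\begin{lem}\label{unique}
If $E$ is standard and $0\to\cO^k\to E\to G\to0$ is exact, then $G$ determines the pair $\cO^k\subset E$ up to isomorphism.
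\end{lem}

\begin{proof}
Applying $\Hom(-,\cO)$ gives $K^k\cong\Ext^1(G,\cO)$. Thus the extension class is a basis of $\Ext^1(G,\cO)$, and two bases differ by an automorphism of $\cO^k$.
\end{proof}

\begin{lem}[Splitting a row]\label{split}
Let $L\subset X$ be the line $x=y=0$, and let the MCM module $M$, with generators $e_0,e_1,\dots$, be presented by the first of the square matrices
\[
\begin{pmatrix}xu+yv\\ A\end{pmatrix},\qquad
\begin{pmatrix}u&y\\ v&-x\\ A&0\end{pmatrix},
\]
where $u,v$ are rows. Then the second one presents the kernel of the map $M\to S/(x,y)$ which sends $e_0$ to $1$ and the other generators to $0$. This kernel is MCM, with first Chern class $c_1(M)-L$.
\end{lem}

\begin{proof}
In the free $S$--module on the $e_i$, the kernel is generated by $xe_0,ye_0,e_1,\dots$, and the last column is its only relation. Now divide by the relations of $M$.
\end{proof}

By transposition we may also split a column along $L$. This gives an ACM bundle which contains the old one, agrees with it off $L$, and has first Chern class $c_1(M)+L$.

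\section{Line subbundles and Chern classes}

\begin{prop}\label{unstable}
Let $E$ be an indecomposable ACM bundle of rank two which is not stable. After a twist, $E$ is a non--split extension of one of the following forms:
\begin{itemize}
\item[(a)] $0\to\cO\to E\to\cI_p\to0$ for a point $p$, or $0\to\cO(W)\to E\to\cO(-W)\to0$ for a line $W$;
\item[(b)] $0\to\cO(W)\to E\to\cO(L-W)\to0$ for skew lines $L,W$;
\item[(c)] $0\to\cO(A)\to E\to\cO(B)\to0$, where $A,B$ are lines, conics or twisted cubics and $\deg B\le\deg A\le A\cdot B$.
\end{itemize}
The space of extensions has dimension one in (a) and (b), and $A\cdot B-\deg A+1$ in (c).
\end{prop}

\begin{proof}
There is an exact sequence
\begin{equation}\label{destab}
0\to\cO(A)\to E\to\cI_Z(B)\to0,\qquad Z\text{ finite},\quad \deg A\ge\deg B .
\end{equation}
Put $A_t=A+tH$. We show that $H^1(\cO(A_t))=0$ by induction on $t$, starting from $t\ll0$. If $\deg A_t<0$, then $\cI_Z(B+tH)$ has no sections, so $H^1(\cO(A_t))\subset H^1(E(t))=0$. If $\deg A_t\ge0$, let $\Gamma$ be a smooth plane section. By induction $H^1(\cO(A_t))\subset H^1(\cO_\Gamma(A_t))$, which vanishes unless $\cO_\Gamma(A_t)$ is trivial. In that case its section lifts to $X$, again by induction, so $A_t=0$ and the claim holds too. Thus $\cO(A)$ is ACM. The same argument for $E^\vee=E(-A-B)$ shows that $\cO(B)$ is ACM.

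Twist so that $0\le\deg A\le2$. Then
\[
\operatorname{length}Z=h^1(\cI_Z(B-H))\le h^2(\cO(A-H))=h^0(\cO(-A)).
\]
If $Z\ne\emptyset$, it follows that $A=0$ and that $Z$ is a point $p$. Then $H^1(\cI_p(B))\subset H^2(\cO)=0$, so $\cO(B)$ has a section and $B=0$. This is the first case of (a).

Let $Z=\emptyset$. Since the sequence does not split, neither $A$ nor $B$ is a multiple of $H$. After another twist, $A$ is a smooth rational curve of degree at most $3$. As $\cO(B-H)$ has neither $H^0$ nor $H^1$,
\[
\Ext^1(\cO(B),\cO(A))^\vee\cong H^1(\cO(B-H-A))\cong H^0(\cO_A(B-H)).
\]
So $A\cdot(H-B)\le0$, and this space has dimension $1-A\cdot(H-B)$. If $\deg B\ge1$ we obtain (c).

Otherwise $H-B=B'+tH$, with $t\ge0$ and $B'$ a line, a conic or a twisted cubic. Note that $A\cdot B'\geq 0$ unless $A=B'$ is a line. If $t\ge1$, then $A=B'$ is a line and $t=1$, which is the second case of (a). If $t=0$, then $B'$ is a twisted cubic and $A\cdot B'=0$, so $A$ is a line by the Hodge index theorem. Now $L=A+B$ has degree $1$, square $-1$ and $L\cdot A=0$. This is (b).
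\end{proof}

\begin{rem}\label{nonsplit}
The middle term of a non--split sequence \eqref{destab} is indecomposable. Otherwise a summand of maximal degree maps to $\cI_Z(B)$ either isomorphically or by zero, and in both cases the sequence splits.
\end{rem}

\begin{thm}\label{types}
Every indecomposable ACM bundle of rank two has a twist $E$ which is either of the form (a), or is standard with $D=c_1(E)$ and $d=\deg D$ satisfying
\begin{equation}\label{bound}
1\le d\le6,\qquad 2d-5\le D^2\le d^2/3 .
\end{equation}
\end{thm}

\begin{proof}
In (b) and (c) both line bundles are standard, hence so is $E$. In (b) we have $d=1$ and $D^2=-1$. In (c) we have $D^2=d-4+2A\cdot B\ge2d-4$.

If $E$ is stable, twist it so that $1\le d\le6$. It is then standard by stability. Moreover $h^0(E\otimes E^\vee)=1$ and $h^2(E\otimes E^\vee)=0$, so \eqref{num} gives
\[
1\ge\chi(E\otimes E^\vee)=4+D^2-4c_2=2d-4-D^2.\qedhere
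\]
\end{proof}

We call $d$ the \emph{type} of the indecomposable bundle, and assign type $0$ to case (a). The duality $E\mapsto E^\vee(1)$ exchanges types $1,2$ with types $5,4$. So it suffices to treat the types $0,3,2,1,6$, which we do in this order.

\section{Rank 2, 3--generated and orientable 4--generated MCM modules}

For a column $l\in S^3$, let $[l]$ be the skew symmetric matrix of the cross product $v\mapsto l\times v$. Set
\[
\kappa(l,q)=\begin{pmatrix}0&-q^t\\ q&[l]\end{pmatrix},\qquad\text{so that}\qquad \kappa(l,q)\,\kappa(q,l)=-(l\cdot q)\id_4 .
\]
Let $W$ be a point or a line of $X$. Choose linear forms $l=(l_1,l_2,l_3)$ generating its ideal $I_W$, with $l_3=0$ if $W$ is a line, and quadrics $q$ with $f=l\cdot q$. For a line we also require $q_3\notin(l_1,l_2,q_1,q_2)$. We call $(l,q)$ a \emph{datum} for $W$, and put $E_W=\Co\kappa(l,q)$. Its generators $e_0,e_1,e_2,e_3$ are given the degrees $0,1,1,1$.

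\begin{thm}\label{thm03}
Choose one datum for each $W$. The following lists are complete and without repetition.
\begin{itemize}
\item[(i)] The indecomposable bundles of type $0$ are the $E_W$. The zero scheme of $e_0$ is $W$.
\item[(ii)] Those of type $3$ are the $\Co\kappa(q,l)$, which have $c_1=H$, and the $72$ bundles $\Co\alpha_T\ad$, whose first Chern classes are the twisted cubics.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Proposition \ref{unstable} there is at most one bundle for each $W$. The Hilbert series of $E_W$ shows that it has degree $0$. The rule $e_0\mapsto0$, $e_i\mapsto l_i$ maps $E_W$ onto $\cI_W$, and the kernel is a line bundle containing $e_0$. For a point the kernel has degree $0$, so it is $\cO$. For a line it has degree $1$. Along the line the last three columns give $q_je_0=0$, and $q$ has no zero there since $X$ is smooth. So the kernel is $\cO(W)$.

If we replace $q_3$ by $0$, the matrix of a line decomposes and presents $\cO(W)\oplus\cO(-W)$. For a datum the ideal of entries is strictly larger, so the extension does not split. Remark \ref{nonsplit} gives indecomposability.

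(ii) A non--stable bundle of type $3$ has the form (c), with $A$ a conic, $B$ a line and $A\cdot B\ge2$. This forces $A=H-B$, and the extension is unique. So there are at most $27$ such bundles, all with $c_1=H$.

Let $E$ be stable. Its line subbundles have degree at most $1$, so any two independent sections are generically independent. The kernel of the evaluation map $\cO^3\to E$ is therefore a line bundle $\cO(-A)$, embedded by three independent sections $\sigma$ of $\cO(A)$ with no common curve. Also $D-A$ is effective. Thus $A^2\ge0$, $\deg A\le3$ and $h^0(\cO(A))\ge3$. It follows that $A$ is $H$ or a twisted cubic, and that $A=D$. Hence $E$ is the double dual of $\Co\sigma$.

For each twisted cubic this leaves at most one bundle. For $A=H$, the bundle is determined by the point $p\in\PP^3$ where $\sigma$ vanishes. We have $p\in X$, for otherwise $E=\Co\sigma$ would have $c_2=3$, contrary to \eqref{num}.

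The bundles listed in (ii) have type $3$ by their Hilbert series. They are indecomposable and pairwise non--isomorphic, because their partners are. In $\Co\kappa(q,l)$ the three sections satisfy the relation $l$. So the lines give $27$ non--stable bundles, which are all there are, and a point $p$ gives the stable bundle with $\sigma=l$. The $\Co\alpha_T\ad$ fill the remaining $72$ places.
\end{proof}

\section{Non--orientable, rank 2, 4--generated MCM modules}

Let $C\subset X$ be a conic in the plane $x=0$, with residual line $x=y=0$. Let $N$ be a linear $2\times2$ matrix whose determinant defines $C$ in this plane. After scaling $y$ we have $f=xq+y\det N$ for a quadric $q$. This gives the matrix factorization
\[
\mu=\begin{pmatrix}q\id_2&-yN\ad\\ N&x\id_2\end{pmatrix},\qquad
f\mu^{-1}=\begin{pmatrix}x\id_2&yN\ad\\ -N&q\id_2\end{pmatrix}.
\]
Choose coordinates in the plane such that $C$ is $uv=w^2$ or $uv=0$, and take
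\begin{equation}\label{N}
N=\begin{pmatrix}u&w\\ w&v\end{pmatrix}\ \text{ if $C$ is smooth},\qquad
N=\begin{pmatrix}u&w\\ 0&v\end{pmatrix}\text{ or }\begin{pmatrix}v&w\\ 0&u\end{pmatrix}\ \text{ if $C$ is singular}.
\end{equation}

\begin{thm}\label{thm2}
The indecomposable bundles of type $2$ are the $\Co\mu$ with $(C,N)$ as in \eqref{N}, and these are pairwise non--isomorphic. The two sections become dependent exactly along $C$. The transposes give type $4$.
\end{thm}

\begin{proof}
Let $E$ have type $2$, with module $M$. By \eqref{bound} we have $D^2=0$, and $E$ is semistable by Proposition \ref{unstable}. So the evaluation map $\cO^2\to E$ is injective, and its determinant defines a conic $C$. The module $G=M/RM_0$ has depth at least $2$ and Hilbert series $2t/(1-t)^2$. Its sheaf is supported exactly on $C$ and is killed by $I_C$, so the same holds for $G$. Thus $G$ is a Cohen--Macaulay module over $S/(x)$ with two generators of degree $1$ and two linear relations. In other words $G=\Co(N\ \ x\id_2)$, where $\det N$ defines $C$.

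The standard bundle $\Co\mu$ has the same quotient $G$. So $E\cong\Co\mu$ by Lemma \ref{unique}, and the isomorphism classes of $E$ and $G$ determine each other. If $N$ is diagonal, then $\mu$ decomposes. Conversely a decomposition of $\Co\mu$ induces one of $G$, since a standard bundle has no summand $\cO$.

It remains to list the indecomposable $G$. For $C$ smooth, the sheaf of $G$ is a line bundle without cohomology on $C\cong\PP^1$, so it is unique. Let $C$ be $uv=0$. If $N$ involves only $u,v$, it is a pencil with distinct eigenvalues and can be diagonalized. Otherwise $N$ parametrizes a hyperplane of $2\times2$ matrices tangent to the quadric $\det=0$. Such a hyperplane is equivalent to that of the triangular matrices, which gives the last two matrices in \eqref{N}. They are indecomposable, since their entries span a space of dimension three. They are inequivalent, since only the first cokernel has a generator killed by $u$.
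\end{proof}

\section{Non--orientable, rank 2, 5--generated MCM modules}

For a column $h$ of three linear forms we have
\begin{equation}\label{change}
P\,\kappa(l,q)\,P^t=\kappa(l,\,q+l\times h),\qquad P=\begin{pmatrix}1&h^t\\0&\id_3\end{pmatrix}.
\end{equation}
Let $L$ be a line of $X$ disjoint from $W$. Then $h$ can be chosen so that $q+l\times h$ vanishes on $L$. Indeed, after a constant change of basis, $l$ restricts to $(z,w,0)$ for coordinates $z,w$ on $L$, and $l\times h=(wh_3,-zh_3,zh_2-wh_1)$ runs through all triples of quadrics orthogonal to $l$.

So if $I_L=(x,y)$, there is a datum for $W$ with $q=xa+yb$, where $a,b$ are columns of linear forms. Splitting the first column of $\kappa(l,q)$ gives
\[
\rho(L,W)=\begin{pmatrix}0&0&-q^t\\ a&b&[l]\\ y&-x&0\end{pmatrix}.
\]

Next let $L,L'$ be skew lines, with ideals $(x,y)$ and $(z,w)$. Write $f=mz+nw$ with $m=a_1x+a_3y$, $n=a_2x+a_4y$ and linear forms $a_i$, and put $\delta=a_1a_4-a_2a_3$. The product of the matrices
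\[
\tau(L,L')=\begin{pmatrix}
n&-m&0&0&\delta\\ y&0&w&0&a_1\\ 0&y&-z&0&a_2\\ -x&0&0&w&a_3\\ 0&-x&0&-z&a_4
\end{pmatrix},\qquad
\begin{pmatrix}
w&a_3z&a_3w&-a_1z&-a_1w\\ -z&a_4z&a_4w&-a_2z&-a_2w\\ -y&n&-m&0&0\\ x&0&0&n&-m\\ 0&xz&xw&yz&yw
\end{pmatrix}
\]
is $f\id_5$.

\begin{thm}\label{thm1}
The indecomposable bundles of type $1$ are, without repetition,
\begin{itemize}
\item[(i)] the $\Co\rho(L,W)$ with $L\cap W=\emptyset$; here $c_1=L$ and the section has zero scheme $W$;
\item[(ii)] the $\Co\tau(L,L')$ for unordered pairs of skew lines; here $c_1=H-L-L'$.
\end{itemize}
The transposes give type $5$.
\end{thm}

\begin{proof}
A non--stable bundle of type $1$ is the unique non--split extension (b) for some pair $(L,W)$. If $E$ is stable, its only section has a finite zero scheme, of length $c_2=(D^2+3)/2$. By \eqref{bound} there are two cases.

If $D^2=-1$, then $D$ is a line $L$ and $E/\cO=\cI_p(L)$. Here $p\notin L$ because $h^0(E)=1$. If $D^2=-3$, then $E/\cO=\cO(D)$. The class $H-D$ has degree $2$ and square $-2$. It is effective by Riemann--Roch, so it is the sum of a unique pair of skew lines. In both cases the quotient determines $E$, by Lemma \ref{unique}.

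We now identify the two cokernels. Both are standard of degree $1$. The bundle $\Co\rho(L,W)$ has $c_1=L$ and agrees with $E_W$ off $L$. The first row of $\rho$ vanishes on $L$, so $e_0$ has no zero there. Hence its zero scheme is $W$. If $W$ is a line, the resulting extension (b) does not split, since a retraction onto $\cO(W)$ would restrict to one of $E_W$. For $\tau$, sending the generators to $0,xz,xw,yz,yw$ gives a surjection onto $\cO(H-L-L')$. Its kernel has degree $0$ and contains $e_0$, so it is $\cO$.

If $W$ is a line, indecomposability follows from Remark \ref{nonsplit}. In the other cases the only section vanishes on no curve. In a sum of two line bundles it would generate a summand $\cO$, which is impossible for a standard bundle.
\end{proof}

\section{Non--orientable, rank 2, 6--generated MCM modules}

Let $E$ be standard of rank two and degree $6$. By \eqref{num} it is presented by a linear $6\times6$ matrix. Put $F=E(-1)$ and $\gamma=c_1(F)$. Then $F$ and $F(-1)$ have no cohomology, and $F(1)$ and $F^\vee(1)$ are globally generated. If $E$ is indecomposable, \eqref{bound} gives $\gamma^2\in\{0,-2,-4\}$. In this section $\gamma^2\in\{-2,-4\}$, and for each such class we fix lines with $\gamma=L'-L$.

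Suppose that $L$ and $L'$ meet. Let $y=0$ be their plane and let $I_L=(y,u)$. For a conic $C\in|L+L'|$ other than $L+L'$, we may use this $y$ in the equation $f=xq+y\det N$ of Section 4. Then $q$ vanishes on $L$, say $q=uu'+yy'$. Splitting the first two rows of $\mu$ along $L$ gives
\[
\nu(C,N)=\begin{pmatrix}u'\id_2&0&y\id_2\\ y'\id_2&-N\ad&-u\id_2\\ N&x\id_2&0\end{pmatrix}.
\]

Suppose that $L$ and $L'$ are skew, with $I_{L'}=(x,y)$ and $I_L=(z,w)$. For each $W$ disjoint from $L\cup L'$, fix a datum such that $q$ vanishes on both lines. This is possible by \eqref{change}, because $h|_L$ and $h|_{L'}$ can be prescribed independently. Let $l'$ be obtained from $l$ by setting $z=w=0$, and put
\[
q^{(t)}=q+t\,(l\times l')\quad(t\in K),\qquad q^{(\infty)}=(q_1,q_2,0)+l\times l'\quad\text{if $W$ is a line}.
\]
These triples vanish on both lines, so we can write $q^{(t)}=xa+yb=za'+wb'$. Splitting the first column of $\kappa(l,q^{(t)})$ along $L'$ and then the first row along $L$ gives
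\[
\eta(W,t)=\begin{pmatrix}0&0&-(a')^t&w\\ 0&0&-(b')^t&-z\\ a&b&[l]&0\\ y&-x&0&0\end{pmatrix}.
\]

\begin{thm}\label{thm6}
The indecomposable bundles of type $6$ with $c_1=2H+\gamma$ are, without repetition:
\begin{itemize}
\item[(i)] for $\gamma^2=-4$, the $\Co\nu(C,N)$ with $C\in|L+L'|$, $C\neq L+L'$, and $N$ as in \eqref{N};
\item[(ii)] for $\gamma^2=-2$, the $\Co\eta(W,t)$, where either $W$ is a point of $X\setminus(L\cup L')$ and $t\in K$, or $W$ is one of the ten lines skew to $L$ and $L'$ and $t\in K\cup\{\infty\}$.
\end{itemize}
\end{thm}

\begin{proof}
Put $k=\gamma\cdot L$, so that $k=2$ in (i) and $k=1$ in (ii). The globally generated bundle $F^\vee(1)|_L$ has degree $2-k$. Hence there is a surjection $F^\vee(1)\to\cO_L^k$, unique up to $GL_k$. By global generation it is surjective on the sections of every twist, so its kernel is ACM. Dualizing and twisting, we get
\[
0\to F\to E'\xrightarrow{\ \pi\ }\cO_L^k\to0 .
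\]
Here $E'$ is standard, $c_1(E')=\gamma+kL$ has degree $k$, and $\pi$ is bijective on global sections. Conversely, for any such pair $(E',\pi)$, the kernel of $\pi$ is an ACM bundle without cohomology, and dualizing recovers the pair from the kernel. So we have to classify these pairs, with $\pi$ taken up to $GL_k$.

(i) Here $\pi$ is the restriction to $L$, and $F=E'(-L)$. Such a $\pi$ exists if and only if the two sections of $E'$ are independent along $L$, that is, if $C\ne L+L'$. Now apply Theorem \ref{thm2} and Lemma \ref{split}.

(ii) By construction, $F$ decomposes if and only if $E'$ is a sum of two line bundles with $\pi$ vanishing on one of them.

If $E'$ is indecomposable, then $E'=\Co\rho(L',W)$ by Theorem \ref{thm1}. Otherwise the rank one classification gives $E'=\cO(W)\oplus\cO(L'-W)$ for a line $W$ skew to $L'$. This sum is presented by the matrix $\rho$ formed with $q_3=0$, and in this case we replace $q_3$ by $0$ in what follows. We normalize $\pi$ by $\pi(e_0)=1$. Then $e_0$ has no zero on $L$, so $W\cap L=\emptyset$.

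Near $L$ the bundle $E'$ equals $\Co\kappa(l,q)$, and the map $e_0\mapsto0$, $e_i\mapsto l_i$ identifies $E'|_L/\cO_Le_0$ with $\cO_L$. So the possible maps $\pi$ are
\[
\pi_t:\quad e_0\mapsto1,\quad e_i\mapsto tl_i\quad(i=1,2,3),\qquad t\in K.
\]
Apply \eqref{change} with $h=tl'$. Along $L'$ the matrix $P$ is the identity, and along $L$ it carries $\pi_t$ to the map $e_0\mapsto1$, $e_i\mapsto0$. By Lemma \ref{split}, $\ker\pi_t$ is presented by the matrix $\eta$ formed with $q+t(l\times l')$.

If $E'$ is indecomposable, its automorphisms are scalars: it is stable, or it is a non--split extension (b) of two line bundles with no non--zero maps between them. Thus the $t\in K$ give distinct indecomposable bundles. If $E'$ is the direct sum, its automorphisms are diagonal and rescale $t$. The value $t=0$ gives a decomposable kernel. The values $t\ne0$ give a single indecomposable one, presented by $\eta(W,\infty)$.
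\end{proof}

\begin{rem}\label{fermat}
Let $f=x_1^3+x_2^3+x_3^3+x_4^3$ and $\varepsilon^2+\varepsilon+1=0$. For $t\in K$ put
\[
y=x_1+x_2,\quad x=x_3+x_4-ty,\quad u=x_3+\varepsilon x_4,\quad u'=x_3+\varepsilon^2x_4,
\]
\[
N=\begin{pmatrix}x_1+\varepsilon x_2&-tu\\ u'&x_1+\varepsilon^2x_2\end{pmatrix}.
\]
Then $f=xuu'+y\det N$, and the conic is smooth for all but finitely many $t$. So $\mu$ and $\nu$, with $q=uu'$ and $y'=0$, give infinitely many non--isomorphic, indecomposable, non--orientable modules with four and with six generators. For five generators, move the point $p$ in $\rho(L,p)$.
\end{rem}

\section{Orientable, rank 2, 6--generated MCM modules}

A \emph{frame} is a set $Z$ of five points of $X$, no four of them coplanar. Represent the points by vectors with sum zero, and send these to the differences $\epsilon_i-\epsilon_{i+1}$, $i\in\mathbb Z/5$, of the basis vectors of $K^5$. This identifies $\PP^3$ with the hyperplane $\sum y_i=0$ in $\PP^4$. The frame becomes its transversal intersection with the coordinate pentagon, which is an ACM curve with equations $y_iy_{i+2}=0$. These five quadrics therefore generate $I_Z$, and $f=\sum v_iy_{i+1}y_{i+3}$ for linear forms $v_i$. Set
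\[
\omega(Z)=\begin{pmatrix}
0&v_1&v_2&v_3&v_4&v_5\\
-v_1&0&y_1&0&0&-y_5\\
-v_2&-y_1&0&y_2&0&0\\
-v_3&0&-y_2&0&y_3&0\\
-v_4&0&0&-y_3&0&y_4\\
-v_5&y_5&0&0&-y_4&0
\end{pmatrix}.
\]
Its Pfaffian is $f$, so the entries of $\psi(Z)=f\omega(Z)^{-1}$ are its signed $4\times4$ Pfaffians.

\begin{thm}\label{pfaff}
\begin{itemize}
\item[(i)] The standard rank two bundles with $c_1=2H$ are the $\Co\omega(Z)$.
\item[(ii)] We have $\Co\omega(Z')\cong\Co\omega(Z)$ if and only if $Z'$ is the subscheme of $X$ defined by $\psi(Z)s=0$ for some $s\in K^6$.
\item[(iii)] The bundle $\Co\omega(Z)$ decomposes if and only if $Z$ is the intersection of a curve in $|T|$ with a curve in $|2H-T|$ for some $T$. This accounts for $36$ bundles. The indecomposable ones form an irreducible five--parameter family.
\end{itemize}
\end{thm}

\begin{proof}
Such a bundle $E$ is globally generated and has $c_2=5$. So a general section vanishes at five distinct points $Z$, and $E/\cO=\cI_Z(2)$. No plane contains $Z$, as $H^0(E(-1))=0$. Since $E$ is locally free, the Cayley--Bacharach condition \cite[Theorem 5.1.1]{HL} holds: a section of $\det E\otimes\cO(K_X)=\cO(1)$ vanishing at four of the points vanishes at the fifth. Hence $Z$ is a frame.

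For any frame, the rule $e_0\mapsto0$, $e_i\mapsto y_{i+1}y_{i+3}$ maps the standard bundle $\Co\omega(Z)$ onto $\cI_Z(2)$. The kernel has degree $0$ and contains $e_0$, so it is $\cO$. Lemma \ref{unique} now proves (i). It also shows that $Z'$ gives the same bundle exactly when it is the zero scheme of a section $s\in K^6$. This is (ii), because $\psi(Z)$ embeds the bundle in $\cO(2)^6$ as a subbundle.

The decomposable bundles are the $\cO(T)\oplus\cO(2H-T)$, which gives the criterion in (iii). The frames form an irreducible variety of dimension $10$, and those giving one bundle have dimension at most $5$, so a general frame gives an indecomposable $E$. Such an $E$ is stable or is a non--split extension (c) with two different twisted cubics. Hence its endomorphisms are scalars. By Lemma \ref{unique}, its frames then correspond bijectively to an open subset of $\PP(H^0(E))=\PP^5$.
\end{proof}

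Theorems \ref{types}, \ref{thm03}, \ref{thm2}, \ref{thm1}, \ref{thm6} and \ref{pfaff} prove the Main Theorem. We end by deriving the two descriptions of orientable modules given in \cite[\S\S2, 6]{BEPP}.

\begin{cor}
Every non--free, orientable, graded MCM module of rank two is presented by a skew symmetric matrix of size $4$ or $6$ and determinant $f^2$.
\end{cor}

\begin{proof}
The matrices $\kappa$ and $\omega$ are skew symmetric. A decomposable module is the sum of some $\Co\alpha$ and a shift of its dual, so it is presented by $\left(\begin{smallmatrix}0&-\alpha^t\\ \alpha&0\end{smallmatrix}\right)$.
\end{proof}

Assume that $\Gamma=X\cap\{x_4=0\}$ is smooth, as it is for the Fermat cubic. For $E$ as in Theorem \ref{pfaff}, the bundle $V=E(-1)|_\Gamma$ has trivial determinant and no sections. By Atiyah \cite{At}, either $V=\lambda\oplus\lambda^{-1}$ with $\lambda\ne\cO_\Gamma$ of degree $0$, or $V$ is the non--split self--extension of a line bundle $\lambda$ of order two. For each such $V$ fix a skew symmetric linear matrix $\Lambda_V$ in $x_1,x_2,x_3$ which presents $V(1)$ and has Pfaffian $f|_{x_4=0}$ (see \cite[\S5]{Be}, and \cite{Bu} for explicit forms). For split $V$ one can take a block matrix as in the corollary. The three non--split bundles are the case missing from \cite[\S6]{BEPP}.

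\begin{prop}\label{plane}
Let $G_V=\{P\in GL_6(K)\mid P\Lambda_VP^t=\Lambda_V\}$.
\begin{itemize}
\item[(i)] The isomorphism classes of bundles $E$ with restriction $V$ are the $G_V$--orbits of the matrices $\Lambda_V+x_4B$ of Pfaffian $f$, where $B$ is constant and skew symmetric.
\item[(ii)] For $V=\lambda\oplus\lambda^{-1}$, the group $G_V$ is $K^*$ if $\lambda^2\ne\cO_\Gamma$ and $SL_2$ otherwise. For non--split $V$ it is $\{\pm1\}\times K$.
\item[(iii)] Every $V$ is the restriction of indecomposable bundles $E$, and these depend on $5-\dim G_V$ parameters.
\end{itemize}
\end{prop}

\begin{proof}
(i) Equivalent skew symmetric linear matrices $\Lambda,\Lambda'$ are congruent. Indeed, we may assume $\Lambda'=P\Lambda$. Then $P\Lambda=\Lambda P^t$, so $\Lambda'=Q\Lambda Q^t$ for a square root $Q$ of $P$ which is a polynomial in $P$. Apply this first to $\omega(Z)|_{x_4=0}$ and $\Lambda_V$, and then to two matrices of the form $\Lambda_V+x_4B$.

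(ii) The partner of $\Lambda_V$ induces the alternating form of $V(1)$. Hence $G_V$ is the group of automorphisms of $V$ of determinant one.

(iii) For indecomposable $E$ we have $H^2(\mathcal End_0E(-1))=H^0(\mathcal End_0E)^\vee=0$, and likewise $H^2(\mathcal End_0E)=0$. So the smooth five--dimensional deformation space of $E$ maps smoothly to that of $V$ with fixed determinant. The latter has dimension $h^1(\mathcal End_0V)=h^0(\mathcal End_0V)=\dim G_V$, which gives the number of parameters.

For existence, take a general divisor $p_1+p_2+p_3\in|\lambda(1)|$. Its points are not collinear. If we complete them to a frame by $p_4,p_5$, the restriction $V$ is an extension of $\lambda^{-1}$ by $\lambda$. It splits if $\lambda^2\ne\cO_\Gamma$.

Let $\lambda^2=\cO_\Gamma$. Since $H^0(E)=H^0(V(1))$, the extension splits if and only if a second section of $E$ vanishes at $p_1,p_2,p_3$. Equivalently, some curve in $|2H|$ through the frame is singular at these three points. The curves in $|2H|$ singular at $p_1,p_2,p_3$ form a pencil, spanned by $2\Gamma$ and a curve cutting $2(p_1+p_2+p_3)$ on $\Gamma$. So $V$ splits exactly when $p_4$ and $p_5$ lie on the same member. This is compatible with being a frame. Indeed, for general $p_4$ and $i<j\le3$, the plane $p_ip_jp_4$ cuts out an irreducible cubic through a fourth point of $\Gamma$, so it contains no component of the member through $p_4$.

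In every case we obtain a family of frames of dimension at least $3$. The sections of a given $E$ vanishing at $p_1,p_2,p_3$ span at most a pencil, so the $36$ decomposable bundles cannot exhaust this family.
\end{proof}

\end{document}
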